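\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cost}{Cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Var}{Var}
\newcommand{\LC}{\textup{Lazy-Counting}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\paragraph}[1]{\vspace{0.14cm}\noindent\textbf{#1}}

\title{Online Min-Sum Set Cover by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online Min-Sum Set Cover, the extension of list update in which a request is a set of at most $r$ out of $n$ elements and is served by its earliest member in the list. Fotakis, Kavouras, Koumoutsos, Skoulakis and Vardas proved that a deterministic algorithm can be $(5r+2)$-competitive against the best fixed permutation. Their algorithm rounds a multiplicative weights distribution over all $n!$ permutations.

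We give an elementary proof of this theorem, with ratio $2r$. The algorithm adds the access cost of each request to a counter of every requested element, and sorts the list by the counters once every $n^2$ requests. The analysis is one double count. It needs no online learning, rounding or potential function. In a separate argument, we show that no deterministic algorithm achieves a ratio below $2r$ for all $n$.
\end{abstract}

\section{Introduction}

An instance of Min-Sum Set Cover (MSSC) consists of a universe $U$ of $n$ elements and nonempty sets $S_1,\dots,S_m\subseteq U$. For a permutation $\pi$ of $U$, viewed as a list, let $\pi(S)$ be the earliest position that holds a member of $S$. One seeks a permutation minimizing $\sum_t\pi(S_t)$. Offline, the greedy algorithm is a $4$-approximation, and a better constant is NP-hard to achieve~\cite{FLT04}.

\paragraph{Online Min-Sum Set Cover.}
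Fotakis, Kavouras, Koumoutsos, Skoulakis and Vardas~\cite{FKKSV20} introduced the online problem as a model for ranking search results or news for a stream of users. The algorithm holds a permutation $\pi_t$ when $S_t$ is revealed, and pays the \emph{access cost} $\pi_t(S_t)$. It then chooses $\pi_{t+1}$ and pays a \emph{moving cost}, the number of pairs that $\pi_t$ and $\pi_{t+1}$ order differently. Every request has at most $r$ elements. For $r=1$ this is the list update problem.

\paragraph{Benchmarks.}
As in the main theorem of~\cite{FKKSV20}, the benchmark is the \emph{static} optimum $\cost(\OPT)=\min_\pi\sum_t\pi(S_t)$. An algorithm is $c$-competitive if it pays at most $c\cdot\cost(\OPT)+\xi$ on every sequence, where $\xi$ depends only on $n$ and $r$. A \emph{dynamic} benchmark, which may pay to change its permutation, has also been studied, but it is not our subject.

\paragraph{Previous Work on Online MSSC.}
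Fotakis et al.~\cite{FKKSV20} gave a deterministic $(5r+2)$-competitive algorithm, with $\xi=2(4r+1)n^4\ln n$, and an $\Omega(r)$ lower bound. Their upper bound combines the regret bound for multiplicative weights, a greedy rounding of distributions over permutations, and total variation estimates that determine when to move. The algorithm takes exponential time.

Basiak, Bienkowski and Tatarczuk~\cite{BBT23}, building on Bienkowski and Mucha~\cite{BM23}, later found a combinatorial polynomial-time algorithm with ratio $O(r)$. Its analysis uses two potential functions and four tuned parameters, and yields a ratio above $450r$. That algorithm is also $O(r^2)$-competitive against the dynamic benchmark.

\subsection{Our Results}

Our main contribution is a short proof of the upper bound of~\cite{FKKSV20}, in the stronger form of Theorem~\ref{thm:ub} below. To place its constant, we first state the lower bounds. Part (i) is due to~\cite{FKKSV20}. Part (ii) is, to our knowledge, new.

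\begin{theorem}\label{thm:lb}
Let $r\ge1$.
\begin{enumerate}[(i)]
\item For every $n\ge r$, no deterministic algorithm has ratio below $(r+1)(1-\frac{r}{n+1})$.
\item For every $\epsilon>0$, there is an $n$ for which no deterministic algorithm has ratio below $2r-\epsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ub}
There is a deterministic polynomial-time online algorithm for MSSC whose total access and moving cost is at most $2r\cdot\cost(\OPT)+n^4/r$ on every sequence. In particular, it is $(5r+2)$-competitive.
\end{theorem}

Both the ratio and the additive term are smaller than in~\cite{FKKSV20}. The entire proof of Theorem~\ref{thm:ub} is in Section~\ref{sec:ub}. It uses no outside result and can be read without Section~\ref{sec:lb}.

\paragraph{Techniques.}
Our algorithm is a variant of the Frequency Count rule for list update~\cite{BM85}, in which a request counts as much as it cost. The idea of crediting requested elements in proportion to the access cost comes from the budgets of~\cite{BM23,BBT23}. There, an element whose budget is large enough moves to the front and its budget is reset. We never reset the counters and simply sort by them. The whole run can then be analyzed from the final counters, one level at a time.

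Two further ingredients come from~\cite{FKKSV20}. One is to move only after phases long enough to pay for an arbitrary reordering. The other, from their rounding lemma, is that $a$ distinct positions sum to at least $1+\dots+a$.

\subsection{Further Related Work}

\paragraph{Online Learning.}
When moving is free, Fotakis, Lianeas, Piliouras and Skoulakis~\cite{FLPS20} obtain a deterministic ratio arbitrarily close to $2r$ in polynomial time. They run projected gradient descent over doubly stochastic matrices and round with the help of an FPTAS. Theorem~\ref{thm:ub} applies to their MSSC setting as well. So does Theorem~\ref{thm:lb}, since its proof counts only access costs.

\paragraph{Randomized Algorithms.}
With randomization and exponential time, ratio $1+\epsilon$ is possible. As observed in~\cite{FKKSV20}, this follows from the work of Blum and Burch~\cite{BB00}.

\subsection{Preliminaries}

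\paragraph{Notation.}
We write $k_t=\pi_t(S_t)$ for the algorithm's access cost at step $t$, and $A=\sum_{t=1}^m k_t$ for its total access cost. Note that $1\le k_t\le n$, and that any reordering costs at most $\binom n2$. The initial permutation $\pi_1$ is arbitrary. The upper bound allows all request sizes from $1$ to $r$, while the lower bounds use only size exactly $r$.

\section{Lower Bounds for Deterministic Algorithms}\label{sec:lb}

Both parts of Theorem~\ref{thm:lb} use the averaging argument of~\cite{FKKSV20}. Fix a distribution $\delta$ over permutations. Suppose that for every permutation $\pi$ there is an $r$-element set $S$ with
\[
\pi(S)\ge\alpha \qquad\text{and}\qquad \E_{\sigma\sim\delta}[\sigma(S)]\le\beta .
\]
An adversary who always requests such a set for $\pi_t$ forces $A\ge\alpha m$, while $\cost(\OPT)\le\beta m$. Since $m$ is arbitrary, the competitive ratio is at least $\alpha/\beta$.

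\begin{proof}[Proof of Theorem~\ref{thm:lb}(i)]
Let $\delta$ be uniform and let $S$ consist of the last $r$ elements of $\pi$, so that $\alpha=n-r+1$. An element outside $S$ precedes all of $S$ in $\sigma$ with probability $\frac1{r+1}$. Hence we may take $\beta=1+\frac{n-r}{r+1}=\frac{n+1}{r+1}$.
\end{proof}

For part (ii) and $r=2$, we request nearly antipodal pairs in a hypercube. Such pairs are familiar from integrality gaps for vertex cover~\cite{KG98}. We need a standard consequence of the Efron--Stein inequality~\cite[Corollary~3.2]{BLM13}: if a function of $d$ independent random variables changes by at most $1$ whenever one variable is changed, then its variance is at most $d/4$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(ii)]
For $r=1$, use part (i). Otherwise, take an integer $q>r$ and set $d=q^3$, $U=\Z_r^d$ and $n=r^d$. To sample from $\delta$, choose a uniform coordinate $c$. List the $n/r$ vectors with a zero in coordinate $c$ in uniformly random order, followed by all other vectors.

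Given $\pi$, let $B$ be the set of its last $\lceil n/q\rceil$ elements, and let $f(x)$ be the Hamming distance from $x$ to $B$. Since $f$ vanishes on $B$, a uniform $x\in U$ satisfies $(\E f)^2/q\le\Var f\le q^3$. Thus $\E f\le q^2$. Writing $\mathbf 1$ for the all-ones vector, we conclude that some $x$ has $\sum_{i\in\Z_r}f(x+i\mathbf 1)\le rq^2$.

Let $y_i$ be a point of $B$ nearest to $x+i\mathbf 1$, and let $S=\{y_i:i\in\Z_r\}$. Call a coordinate \emph{good} if $y_i$ agrees with $x+i\mathbf 1$ on it for every $i$. At most $rq^2<d$ coordinates are not good. On a good coordinate the $y_i$ take all $r$ values, including zero. In particular, $|S|=r$.

Since $S\subseteq B$, we have $\pi(S)\ge(1-1/q)n$. Conditioned on a good $c$, the expectation of $\sigma(S)$ is at most $(n/r+1)/2$. The probability that $c$ is not good is at most $r/q$. Therefore
\[
\E_{\sigma\sim\delta}[\sigma(S)]\le\frac{n/r+1}{2}+\frac rq\cdot n ,
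\]
and the resulting ratio $\alpha/\beta$ tends to $2r$ as $q\to\infty$.
\end{proof}

\section{An Algorithm with Optimal Competitive Ratio}\label{sec:ub}

We now prove the main theorem, using Algorithm~\ref{alg:lc}.

\medskip
\noindent\textbf{Theorem~\ref{thm:ub} (restated).}
\emph{On every sequence, \LC{} pays at most $2r\cdot\cost(\OPT)+n^4/r$.}
\medskip

Picture each counter as a column of unit cells. The proof has three steps.
\begin{enumerate}
\item The list is nearly sorted by column height. So a request that adds a cell to some row costs at most the width of that row, once the columns are padded slightly (Lemma~\ref{lem:width}).
\item Mark the cells that each request adds to the element with which $\OPT$ serves it. Marked cells in one row belong to distinct elements, so $\OPT$ cannot have all of them near its front (Lemma~\ref{lem:access}).
\item Sorting is so rare that it costs at most $1/2$ per request.
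\end{enumerate}

\subsection{The Lazy Counting Algorithm}

\begin{algorithm}[H]
\caption{Lazy-Counting}\label{alg:lc}
\begin{algorithmic}[1]
\STATE Set $w(e)\leftarrow0$ for every $e\in U$.
\FOR{$t=1,2,\dots$}
\STATE Serve $S_t$, paying $k_t=\pi_t(S_t)$.
\STATE Add $k_t$ to $w(e)$ for every $e\in S_t$.
\STATE If $n^2$ divides $t$, sort the list by nonincreasing $w$, breaking ties arbitrarily.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm runs in polynomial time and does not need to know $r$. Let $w_t(e)$ be the counter of $e$ after step $t$, with $w_0(e)=0$. The sorting steps split the sequence into \emph{phases} of at most $n^2$ requests. Throughout a phase, the list is sorted by the counters as they stood when the phase began; in the first phase these are all zero. Within a phase, a counter grows by at most $n^3$.

\subsection{Analysis}

A \emph{level} is an integer $h$ with $1\le h\le n^3+\max_e w_m(e)$. Its \emph{width} is
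\[
N_h=\bigl|\{e\in U: w_m(e)+n^3\ge h\}\bigr|\ \ge 1 .
\]
Step $t$ adds at most $rk_t$ to the sum of the counters, so
\begin{equation}\label{eq:area}
\sum_h N_h=\sum_{e\in U}\bigl(w_m(e)+n^3\bigr)\le rA+n^4 .
\end{equation}

\begin{lemma}\label{lem:width}
If $e\in S_t$ and $1\le h\le w_t(e)$, then $k_t\le N_h$.
\end{lemma}

\begin{proof}
Let the phase containing step $t$ begin with step $s+1$. Then $\pi_t$ is sorted by $w_s$, and the position of $e$ in $\pi_t$ is at least $k_t$. Hence each of the first $k_t$ elements $e'$ of $\pi_t$ satisfies
\[
w_m(e')\ge w_s(e')\ge w_s(e)\ge w_t(e)-n^3\ge h-n^3 . \qedhere
\]
\end{proof}

\paragraph{Bounding the Access Cost.}
We spread the optimal cost of each request evenly over $k_t$ levels, and then sum level by level.

\begin{lemma}\label{lem:access}
$A\le r\,\bigl(2\cost(\OPT)-m\bigr)+n^4/r$.
\end{lemma}

\begin{proof}
Fix an optimal permutation. Let $e_t$ be the first element of $S_t$ in it, and let $j_t$ be the position of $e_t$ in it, so that $\cost(\OPT)=\sum_t j_t$. For each level $h$, define
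\[
T_h=\{t: w_{t-1}(e_t)<h\le w_t(e_t)\},\qquad a_h=|T_h| .
\]
Step $t$ raises the counter of $e_t$ by $k_t$, so $t$ lies in exactly $k_t$ of the sets $T_h$. In particular, $\sum_h a_h=A$.

Counters never decrease, so each of them crosses level $h$ at most once. Hence the elements $e_t$ with $t\in T_h$ are distinct, and so are their positions $j_t$. This gives
\[
\sum_{t\in T_h}(2j_t-1)\ge1+3+\dots+(2a_h-1)=a_h^2 .
\]
By Lemma~\ref{lem:width}, every $t\in T_h$ has $k_t\le N_h$. Therefore
\[
2\cost(\OPT)-m
=\sum_h\sum_{t\in T_h}\frac{2j_t-1}{k_t}
\ \ge\ \sum_h\frac{a_h^2}{N_h}
\ \ge\ \sum_h\Bigl(\frac{2a_h}{r}-\frac{N_h}{r^2}\Bigr)
\ \ge\ \frac Ar-\frac{n^4}{r^2}.
\]
The second inequality is $(a_h-N_h/r)^2\ge0$, and the third uses $\sum_h a_h=A$ and~\eqref{eq:area}.
\end{proof}

\paragraph{Bounding the Moving Cost.}
The algorithm sorts at most $m/n^2$ times and pays at most $\binom n2$ each time. Its moving cost is thus at most $m/2$.

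\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:access}, the total cost is at most
\[
A+\frac m2\ \le\ 2r\cdot\cost(\OPT)-\Bigl(r-\frac12\Bigr)m+\frac{n^4}{r}\ \le\ 2r\cdot\cost(\OPT)+\frac{n^4}{r}. \qedhere
\]
\end{proof}

\section{Concluding Remarks}

By Theorems~\ref{thm:lb} and~\ref{thm:ub}, the best deterministic ratio that holds for all $n$ is exactly $2r$. Our lower bound needs $n$ to be much larger than $r$, and we do not know the exact ratio for a given pair $(n,r)$. It would also be interesting to reduce the additive term $n^4/r$, which comes from sorting only once per phase.

Our argument does not extend directly to the dynamic benchmark, because Lemma~\ref{lem:access} needs distinct elements to have distinct optimal positions even at different times. We leave open whether counters that forget old requests can improve the $O(r^2)$ bound of~\cite{BBT23} in that setting.

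\end{document}
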